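# K-skeleton factorizations by row operations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal A$ be a unital C\*-algebra and $p$ a projection on the standard Hilbert $\mathcal A$-module with $p\sim1\sim1-p$. We obtain Zhang's $K$-skeleton factorization of an invertible operator that essentially commutes with $p$ from explicit row operations and one polar decomposition. The formulas apply unchanged to compact families. One index computation then gives both the components and the higher homotopy groups of $GL^p_r(\mathcal A)$ and $[p]_0$.

## 1. Introduction

Fix a unital C\*-algebra $\mathcal A$. We write $\mathcal H_{\mathcal A}$ for its standard Hilbert module, $\mathcal L(\mathcal H_{\mathcal A})$ for the adjointable operators, $\mathcal A\otimes\mathcal K$ for the compact ones, and $\sim$ for Murray–von Neumann equivalence.

Fix also a projection $p$ with $p\sim1\sim1-p$, and put $q=1-p$. We may then take $\mathcal H_{\mathcal A}=l^2(\mathbb Z,\mathcal A)$, with $p$ the projection onto the coordinates $i\ge0$. A *coordinate projection* is the projection onto some set of coordinates. Its *rank* is the size of that set, and we call it *finite* or *infinite* accordingly.

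We reprove the three main theorems of Zhang [Zh1, 2.1–2.3], which appear below as 2.1, 2.5 and 2.6. Zhang derives his factorization from a study of the components of a space of projections. We write the factorization down first and deduce the topology from it. The two routes and other earlier work are compared in 3.2.

To treat all homotopy groups together, let $X$ be a compact Hausdorff space and consider the algebras of norm-continuous functions
$$L=C(X,\mathcal L(\mathcal H_{\mathcal A})),\qquad J=C(X,\mathcal A\otimes\mathcal K)=C(X,\mathcal A)\otimes\mathcal K .$$
The finite coordinate projections form an approximate identity for the ideal $J$. The reader may think of $X$ as a point until 2.6.

Besides the homotopy sequence of a fiber bundle, we use the following textbook facts [Bl, §§4, 5, 8, 9].

**(A)** Let $P,P'$ be projections in a unital C\*-algebra with $\|P-P'\|<1$, and put $g=1+(P'-P)(2P-1)$. Then $\|g-1\|<1$ and $gP=P'g$, so the unitary $\tau(P',P)=g(g^*g)^{-1/2}$ conjugates $P$ to $P'$.

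**(B)** The group $K_0(J)=K_0(C(X,\mathcal A))$ consists of differences of classes of projections in $J$. One has $[r]=[r']$ exactly when $r\oplus s\sim r'\oplus s$ for some finite coordinate projection $s$.

**(C)** The index homomorphism $\partial:K_1(L/J)\to K_0(J)$ vanishes on images of invertible elements of $L$. If a partial isometry $v\in L$ is unitary modulo $J$, then $\partial[v+J]=[1-v^*v]-[1-vv^*]$.

**(D)** (Bott periodicity.) The kernel of the evaluation map $K_0(C(S^n,\mathcal A))\to K_0(\mathcal A)$ is isomorphic to $K_0(\mathcal A)$ for even $n$ and to $K_1(\mathcal A)$ for odd $n$.

## 2. Row operations and K-theory

We keep the notation of [Zh1]. Thus $GL^p_r(\mathcal A)$ is the group of invertible operators that commute with $p$ modulo $\mathcal A\otimes\mathcal K$, and $GL^p_\infty(\mathcal A)$ is its identity component. The identity component of the invertible group of the unitization of $\mathcal A\otimes\mathcal K$ is $GL^0_\infty(\mathcal A)$. For families we put
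$$G=C(X,GL^p_r(\mathcal A))=\{x\in L \text{ invertible}: xp-px\in J\}.$$
Let $G_0$ be the identity path component of $G$, and let $G_J$ be that of $G\cap(1+J)$. We shall often use that $1+\nu$ is joined to $1$ by a segment of invertibles whenever $\|\nu\|<1$ or $\nu^2=0$.

The blocks of a unitary $w\in G$ are denoted by
$$a=pwp,\qquad b=pwq,\qquad c=qwp,\qquad d=qwq.$$
They satisfy $b,c\in J$ and
$$aa^*+bb^*=p=a^*a+c^*c.\tag{1}$$
One calls $w$ a *$K$-skeleton unitary* if $b$ and $c$ are partial isometries. By (1), this holds exactly when $a$ is a partial isometry.

**2.1. Factorization theorem** (cf. [Zh1, 2.1]).

(i) *Every $x\in G$ can be written as*
$$x=(1+k)\,z\,w,$$
*where $1+k\in G_J$, $z=\operatorname{diag}(z_1,z_2)$ is an invertible element commuting with $p$, and $w$ is a $K$-skeleton unitary. One can take $z$ positive and $a=(p-e)w$ for a finite coordinate projection $e\le p$.*

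(ii) *The class $[cc^*]-[bb^*]\in K_0(J)$ is the same for all factorizations of $x$ as in the first sentence of* (i).

When $X$ is a point, $G=GL^p_r(\mathcal A)$, $G_J\subset GL^0_\infty(\mathcal A)$ and $K_0(J)=K_0(\mathcal A)$, so this contains Zhang's theorem.

*Proof.* (i) Put $\delta=1/(2\|x^{-1}\|)$. Since $pxq\in J$, there is a finite coordinate projection $e\le p$ with $\|(p-e)xq\|<\delta$. Since $qxp\in J$, a coordinate projection $f\le q$ of the same rank as $e$, placed far enough out, satisfies $\|fxp\|<\delta$. Let $\sigma$ be a self-adjoint permutation that exchanges the coordinates of $e$ with those of $f$ and fixes the rest. Delete the two small blocks and exchange the rows:
$$y=\sigma\bigl(x-(p-e)xq-fxp\bigr).$$
The deleted terms lie in $J$ and have total norm less than $1/\|x^{-1}\|$. Also $\sigma=\exp(i\pi(1-\sigma)/2)\in G_J$. Hence $y\in G_Jx$.

We have $(p-e)y=(p-e)xp$ and $ey=\sigma fxq$. So, with rows $p-e,\ e,\ q$ and columns $p,\ q$, the operator $y$ has the shape
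$$\begin{pmatrix} \ast&0\\ 0&\ast\\ \ast&\ast\end{pmatrix}.\tag{2}$$
Its first two rows are orthogonal, that is, $(p-e)yy^*e=0$. One Gram–Schmidt step makes the third row orthogonal to both. Put
$$h=yy^*,\qquad \nu=qhp\,(php)^{-1},\qquad y'=(1-\nu)y,$$
where the inverse exists in $pLp$ because $h$ is positive and invertible. As $\nu\in J$ and $\nu^2=0$, we have $y'\in G_Jx$. The first two rows have not changed, and
$$qy'y'^*p=qhp-\nu hp=0.$$

Thus $z=(y'y'^*)^{1/2}$ commutes with $p-e$, $e$ and $q$. The unitary $w=z^{-1}y'\in G$ therefore also has the shape (2). In particular $a=(p-e)w$, which is a partial isometry. Finally $x\in G_Jy'=G_Jzw$.

(ii) The map $x\mapsto pxp+q+J$ is a continuous homomorphism from $G$ to the invertible group of $L/J$. Hence
$$\operatorname{Ind}(x)=\partial[pxp+q+J]$$
defines a homomorphism $G\to K_0(J)$ that is constant along paths. By (C), it vanishes on $1+k$ and on $z$. By (C) and (1), every factorization of $x$ therefore satisfies
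$$\operatorname{Ind}(x)=\operatorname{Ind}(w)=[p-a^*a]-[p-aa^*]=[cc^*]-[bb^*].\tag{3}$$
The left side depends only on $x$. ∎

The next lemma is Kuiper's theorem [Ku] in the form due to Mingo [Mi]; see also [CH]. Row operations prove it too, and we include the argument.

**2.2. Lemma.** *The invertible group of $L$ is path connected. Consequently, if $p'$ is a coordinate projection with $p-p'\in J$, the invertibles commuting with $p'$ form a path-connected subgroup of $G_0$.*

*Proof.* Write $\simeq$ for homotopy through invertibles, and $e_i$ for the projection onto the $i$th coordinate. Let $x\in L$ be invertible. Since $e_ix,\,xe_i\in J$, we can choose distinct coordinates $i_1,i_2,\dots$ inductively so that
$$\sum_{m\ne n}\|e_{i_m}xe_{i_n}\|<1/\|x^{-1}\|.$$
Let $P$ and $Q$ be the coordinate projections given by the even and the odd terms of this sequence. Choose $v$ with $v^*v=P$ and $vv^*=Q$. Then $y=x-QxP\simeq x$ and $QyP=0$.

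The elements
$$\nu_1=vy^{-1}(1-Q),\qquad \nu_2=(P-yP)v^*,\qquad \nu_3=-v$$
have square zero. Left multiplication by $1+\nu_1$, $1+\nu_2$ and $1+\nu_3$ in turn sends
$$yP\ \longmapsto\ yP+v\ \longmapsto\ P+v\ \longmapsto\ P.$$
So $x\simeq y'$ for some $y'$ with $y'P=P$. Both $y'$ and its inverse are triangular with respect to $P$. Shrinking the off-diagonal block gives $y'\simeq t+P$, with $t$ invertible in $(1-P)L(1-P)$.

Split $P$ into infinitely many infinite coordinate projections, and identify each with $1-P$. The usual rotation homotopies $t^{-1}\oplus t\simeq1\oplus1\simeq t\oplus t^{-1}$, run in all blocks at once, give
$$t\oplus1\oplus1\oplus\cdots\ \simeq\ t\oplus(t^{-1}\oplus t)\oplus\cdots\ =\ (t\oplus t^{-1})\oplus(t\oplus t^{-1})\oplus\cdots\ \simeq\ 1 .$$

For the last assertion, both $p'Lp'$ and $(1-p')L(1-p')$ are isomorphic to $L$, and every invertible commuting with $p'$ lies in $G$. ∎

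The diagonal corners of the projection $wpw^*$ are $p-bb^*$ and $cc^*$. A projection commutes with $p$ exactly when its diagonal corners are projections. So a unitary $w\in G$ is a $K$-skeleton unitary exactly when $wpw^*$ commutes with $p$, and in that case
$$wpw^*=(p-bb^*)\oplus cc^*.\tag{4}$$

**2.3. Lemma.** *For any projections $r_1\le p$ and $r_2\le q$ in $J$, some $K$-skeleton unitary $w$ satisfies $wpw^*=(p-r_1)\oplus r_2$. Its index is $[r_2]-[r_1]$.*

*Proof.* Truncation and functional calculus approximate $r_1$ and $r_2$ by projections under finite coordinate projections $e\le p$ and $f\le q$. Apply (A) in $pLp$ and in $qLq$. After conjugating by a unitary that commutes with $p$, we may thus assume $r_1\le e$ and $r_2\le f$.

Choose a permutation $S$ of the coordinates such that the projections $S^j(e+f)S^{-j}$, $j\in\mathbb Z$, are mutually orthogonal, and lie under $p$ for $j>0$ and under $q$ for $j<0$. A long enough shift will do. The projections $R_i=\bigoplus_jS^jr_iS^{-j}$, $i=1,2$, are orthogonal and commute with $S$ and $p$. Hence
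$$w=SR_1+S^*R_2+(1-R_1-R_2)$$
is unitary. It conjugates $pR_1$ to $pR_1-r_1$ and $pR_2$ to $pR_2+r_2$, and it fixes the rest of $p$. So $wpw^*=p-r_1+r_2$, and in particular $w\in G$. Now apply (4) and (3). ∎

**2.4. Proposition.** *The map $\operatorname{Ind}:G/G_0\to K_0(C(X,\mathcal A))$ is an isomorphism, natural in $X$.*

*Proof.* Naturality follows from (3). Since $p\sim1\sim q$, every projection in $J$ is equivalent to one under $p$ and to one under $q$. So (B) and Lemma 2.3 give surjectivity.

Suppose that $\operatorname{Ind}(x)=0$. Factor $x$ as in 2.1, with $a=(p-e)w$. Since $(1+k)z\in G_0$, it suffices to show that $w\in G_0$. Put
$$r=p-a^*a=p-w^*(p-e)w.$$
By (3), $[r]=[e]$. By (B), $r\oplus s\sim e\oplus s$ for a finite coordinate projection $s$, which we may place under $p-e$. Then $w^*sw$ is orthogonal to $r$, so some $v\in J$ satisfies
$$v^*v=r+w^*sw,\qquad vv^*=e+s .$$

Put $p'=p-e-s$ and $t=p'w+v+q$. The three summands are partial isometries whose initial projections add up to $1$, as do their final projections. Thus $t$ is a unitary, and it commutes with $p$. Moreover $p'w=p't$, so the unitary $wt^*$ satisfies $p'wt^*=p'$ and hence commutes with $p'$. Lemma 2.2 now gives $w=(wt^*)t\in G_0$. ∎

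Let $U^p_r(\mathcal A)$ be the group of unitaries in $GL^p_r(\mathcal A)$, and put
$$[p]_0=\{upu^*:u\in U^p_r(\mathcal A)\}.$$
Equivalently, $[p]_0$ consists of the projections $P$ with $P\sim1\sim1-P$ and $P-p\in\mathcal A\otimes\mathcal K$. For $P\in[p]_0$, let $[P]_r$ be its orbit under the unitaries in $GL^0_\infty(\mathcal A)$. The set of these orbits is $D_h([p]_0)$.

**2.5. Theorem** ([Zh1, 2.2]). *The orbits $[P]_r$ are the path components of $[p]_0$. For $K$-skeleton unitaries $w$, with $r_1=bb^*$ and $r_2=cc^*$, the assignments*
$$w\cdot GL^p_\infty(\mathcal A)\ \longmapsto\ [(p-r_1)\oplus r_2]_r\ \longmapsto\ [r_2]-[r_1]$$
*define group isomorphisms*
$$GL^p_r(\mathcal A)/GL^p_\infty(\mathcal A)\ \cong\ D_h([p]_0)\ \cong\ K_0(\mathcal A).$$
*Here addition in $D_h([p]_0)$ is given by*
$$[(p-r_1)\oplus r_1']_r+[(p-r_2)\oplus r_2']_r=[(p-r_1-s_2)\oplus(r_1'+s_2')]_r,$$
*for any compact projections with $r_2\sim s_2\le p-r_1$ and $r_2'\sim s_2'\le q-r_1'$.*

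*Proof.* If $P,P'\in[p]_0$ and $\|P-P'\|<1$, the unitary $\tau(P',P)$ of (A) lies in $GL^0_\infty(\mathcal A)$. So the orbits are open. They are path connected, since polar decomposition retracts $GL^0_\infty(\mathcal A)$ onto its unitaries. Hence they are the path components.

Consider the surjection
$$\phi:U^p_r(\mathcal A)\to[p]_0,\qquad \phi(u)=upu^*.$$
Near $upu^*$ it has the continuous section $P\mapsto\tau(P,upu^*)u$. Its fibers are the cosets of the group of unitaries commuting with $p$, so $\phi$ is a locally trivial bundle with that group as fiber. Lemma 2.2 for spheres, followed by polar decomposition, shows that the fiber is path connected and has trivial homotopy groups. Polar decomposition also makes $U^p_r(\mathcal A)$ a deformation retract of $GL^p_r(\mathcal A)$. Therefore $\phi$ induces bijections
$$\pi_n(GL^p_r(\mathcal A))\cong\pi_n([p]_0)\qquad(n\ge0),\tag{5}$$
which are group isomorphisms for $n\ge1$.

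Every coset of $GL^p_\infty(\mathcal A)$ contains a $K$-skeleton unitary, by 2.1. By (4), the first assignment is the bijection (5) for $n=0$. By (3), the composite of the two assignments is the isomorphism of 2.4 for $X$ a point. So the second assignment is a well-defined bijection as well.

It remains to check the addition formula. Lemma 2.3 gives $p-r_1\sim p\sim1$ and $q-r_1'\sim q\sim1$, so $s_2$ and $s_2'$ exist. By the same lemma, the right side of the formula belongs to $D_h([p]_0)$ and is sent to $([r_1']-[r_1])+([r_2']-[r_2])$. The formula thus describes the addition transported from $K_0(\mathcal A)$. ∎

**2.6. Theorem** ([Zh1, 2.3]). *With base points $p$ and $1$, and for all $j\ge0$,*
$$\pi_{2j+1}([p]_0)\cong\pi_{2j+1}(GL^p_r(\mathcal A))\cong K_1(\mathcal A),$$
$$\pi_{2j+2}([p]_0)\cong\pi_{2j+2}(GL^p_r(\mathcal A))\cong K_0(\mathcal A).$$

*Proof.* Take $X=S^n$ with $n\ge1$ and base point $o$. The group $G$ is the semidirect product of the based maps and the constant maps, by $x=(x\,x(o)^{-1})\,x(o)$. Hence $\pi_n(GL^p_r(\mathcal A))$ is the kernel of the evaluation map $G/G_0\to\pi_0(GL^p_r(\mathcal A))$. Proposition 2.4 identifies it with the kernel of $K_0(C(S^n,\mathcal A))\to K_0(\mathcal A)$. Now apply (D) and (5). ∎

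## 3. Integer indices and earlier work

Let $u_0$ be the bilateral shift $i\mapsto i+1$ of the coordinates. By (3), $\operatorname{Ind}(u_0)=-[1]$.

**3.1. Corollary** ([Zh1, 3.1]). *If $x\in GL^p_r(\mathcal A)$ has index $n[1]$, then $x=(1+k)zu_0^{-n}$, where $k$ is compact and $z$ is invertible and commutes with $p$. This applies to every $x$ when $[1]$ generates $K_0(\mathcal A)$.*

*Proof.* Take $X$ to be a point. By 2.4, $xu_0^n\in G_0$. Since $G_J$ is normal in $G$, the products $gz$ with $g\in G_J$ and $z$ invertible and commuting with $p$ form a subgroup. It contains every $y\in G$ close to $1$, as one sees by taking $z=pyp+qyq$. So it is open, and it contains $G_0$. ∎

**3.2. Remarks.**

(i) As stated in [Zh1, 3.7], the three theorems also hold for nonunital $\mathcal A$ if $\mathcal A\otimes\mathcal K$ has an approximate identity of projections $0=\varepsilon_0\le\varepsilon_1\le\cdots$. Our proofs cover this case after a change of coordinates.

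Put $F_m=(\varepsilon_m-\varepsilon_{m-1})\mathcal H_{\mathcal A}$. Then $\mathcal H_{\mathcal A}=\bigoplus_mF_m$, and $\mathcal H_{\mathcal A}$ is a sum of infinitely many copies of itself. So each of $p\mathcal H_{\mathcal A}$ and $q\mathcal H_{\mathcal A}$ is a sum of infinitely many copies of every $F_m$. Use these summands as coordinates, and call $m$ the *type* of a copy of $F_m$. The finite coordinate projections are again an approximate identity for $J$, and (B) holds by continuity of $K_0$.

In §2, count ranks type by type, let permutations preserve types, and read "infinite" as "infinite in every type". In 2.2 the coordinates $i_m$ can be chosen of any prescribed types, so $P$ and $Q$ can be made infinite. In 2.3, let $S$ shift along disjoint copies of $e+f$ and fix the other coordinates. Nothing else changes.

(ii) The proof of the factorization outlined in [Zh1] rests on three earlier results: a description of $GL^p_\infty(\mathcal A)$, the determination of the components of $[p]_0$, and the existence of a projection $(p-r_1)\oplus r_2$ in each component. The proof of 2.1 uses none of them. They are replaced by the exchange $\sigma$, which produces the shape (2), and by the fact that orthonormalization preserves this shape. The resulting identity $a=(p-e)w$ then supplies the room for $s$ in 2.4.

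For the homotopy groups, [Zh1] uses two fibrations and analyzes their exact sequences; see also [Zh2]. We keep only the second fibration, $\phi$, whose fiber has trivial homotopy. Our comparison is with the outlines in [Zh1], which also mentions a shorter proof of the factorization alone but does not give it.

(iii) Several ingredients are borrowed.

- Discarding finitely many coordinates to make a compact error small is the basic device of Fredholm theory over C\*-algebras [MF, Mi].
- Lemma 2.2 follows the known pattern of finding a small block and applying an infinite swindle, due to Kuiper and Mityagin and used for modules in [Mi, CH]; see the survey [Sc, §2]. Its three row operations are the familiar reduction of a unimodular column.
- Computing homotopy groups from the index of a family is the idea of the Atiyah–Jänich theorem.
- The class $[r_2]-[r_1]$ is the essential codimension of [BDF], extended to modules in [Le].

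(iv) For Hilbert space, the homotopy types of restricted linear groups and Grassmannians are treated in [PS, Chapter 6] and [AM]. Related Grassmannians over C\*-algebras are treated in [Kh]. The route of [PS] passes through the space of Fredholm operators and the Atiyah–Jänich theorem, whose module version is in [Mi]. Injectivity in 2.4 is also related to the $K_1$-injectivity of essential commutants, studied in much greater generality in [Sz]. None of these results is used above.
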